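\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}

\newcommand{\D}{\Delta}
\newcommand{\la}[1]{\operatorname{la}(#1)}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}

\begin{document}

\title{\bf Linear arboricity of degenerate graphs\\ by vertex splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em linear arboricity} $\la{G}$ of a graph $G$ is the least number of parts in a partition of its edges into forests of maximum degree at most two. It is never smaller than $\ceil{\D(G)/2}$, where $\D(G)$ is the maximum degree. Chen, Hao and Yu showed that a $k$-degenerate graph attains this bound if $\D(G)\ge 2k^2-k$.

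We give a short, self-contained proof of their theorem. It splits each vertex in two and colors the edges of the resulting graph properly, one edge at a time. The proof needs only $\D(G)\ge 2k+1$, and it also gives the Linear Arboricity Conjecture for $k$-degenerate graphs with $\D(G)\ge 2k$.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. A forest whose components are paths is called a {\em linear forest}. The {\em linear arboricity} $\la{G}$ of a graph $G$ is the least $t$ such that $E(G)$ can be partitioned into $t$ linear forests. A linear forest has at most two edges at each vertex, so $\la{G}\ge\ceil{\D(G)/2}$, where $\D(G)$ denotes the maximum degree. The {\em Linear Arboricity Conjecture} (LAC) of Akiyama, Exoo and Harary~\cite{AEH80,AEH81} says that this lower bound is nearly exact.

\begin{conj}[LAC]
Every graph $G$ satisfies $\la{G}\le\ceil{(\D(G)+1)/2}$.
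\end{conj}

The conjecture is known when $\D(G)\le 6$ or $\D(G)\in\{8,10\}$~\cite{AEH80,AEH81,EP,Guldan}, and when $G$ is planar~\cite{Wu,WuWu}. Alon~\cite{Alon} proved that it holds asymptotically.

Let $k$ be a positive integer. A graph is {\em $k$-degenerate} if each of its nonempty subgraphs has minimum degree at most $k$. Chen, Hao and Yu~\cite{CHY} determined the linear arboricity of such graphs when the maximum degree is large.

\begin{thm}[Chen, Hao and Yu]\label{thm:CHY}
Every $k$-degenerate graph $G$ with $\D(G)\ge 2k^2-k$ has $\la{G}=\ceil{\D(G)/2}$.
\end{thm}

They asked for a threshold that is linear in $k$, and suggested $2k$. Basavaraju, Bishnu, Francis and Pattanayak~\cite{BBFP} obtained the thresholds $5$ for $k=2$ and $9$ for $k=3$. Wdowinski~\cite{Wd} proved the LAC for $k$-degenerate graphs, and even multigraphs, with $\D(G)\ge 4k-2$. His argument passes through a decomposition into pseudoforests, and in that range it gives the exact value $\ceil{\D(G)/2}$ unless $\D(G)\equiv 2\pmod 4$. Building on it, Chen, Hao and Yu~\cite{CHY2} proved the LAC for $k$-degenerate graphs with $\D(G)\ge 3k-1$. We prove the following.

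\begin{thm}\label{thm:main}
Every $k$-degenerate graph $G$ with $\D(G)\ge 2k+1$ has $\la{G}=\ceil{\D(G)/2}$.
\end{thm}

Theorem~\ref{thm:CHY} follows at once. For $k\ge 2$ we have $2k^2-k\ge 2k+1$. For $k=1$ the only cases left are $\D(G)\in\{1,2\}$, and then $G$ is itself a linear forest.

The proof in~\cite{CHY} reserves private neighbors by Hall's theorem and removes monochromatic cycles through a case analysis of exchanges. In our proof no monochromatic cycle ever arises. We split each vertex into two copies and keep all its edges to earlier vertices on the first copy. Every matching of the split graph is then a linear forest of $G$, so it suffices to color the split graph properly.

The ingredients are familiar. Splitting vertices to reduce a problem to proper edge coloring is a standard device, used for example by Hakimi and Kariv~\cite{HK} and by Wdowinski~\cite{Wd}. Giving distinct colors to the edges from a vertex to its earlier neighbors is the usual way to partition a $k$-degenerate graph into $k$ forests. The vertex at which our induction acts plays the role of the pivot in~\cite{BBFP}, and the recoloring step is Vizing's~\cite{Vizing}. What we add is the way these are combined: the splitting is built together with the coloring, so that each new edge can be placed on a copy whose neighbors all have small degree.

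Section~\ref{sec:pre} contains two short lemmas, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

We write $d_G(x)$ for the degree of a vertex $x$ in $G$. A {\em proper $t$-edge-coloring} assigns colors from $\{1,\dots,t\}$ to the edges so that edges with a common end get different colors. A color is {\em missing} at $x$ if no edge at $x$ has that color.

Given an ordering of $V(G)$, let $N_L(x)$ and $N_R(x)$ be the sets of neighbors of $x$ that come before and after $x$, respectively. The ordering is {\em $k$-degenerate} if $|N_L(x)|\le k$ for all $x$. Every $k$-degenerate graph has such an ordering: put a vertex of degree at most $k$ last, and order the rest recursively.

Let $G$ be a graph with ordered vertices. A {\em splitting} of $G$ is a graph obtained by replacing each vertex $x$ by two vertices $x'$ and $x''$, and each edge $xy$ with $y\in N_R(x)$ by exactly one of the edges
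\[
x'y' \qquad\text{or}\qquad x''y'.
\]
Thus an edge may use either copy of its earlier end, but must use the first copy of its later end. A splitting is a simple graph, and we identify its edges with those of $G$.

\begin{lemma}\label{lem:split}
If some splitting of $G$ has a proper $t$-edge-coloring, then $\la{G}\le t$.
\end{lemma}

\begin{proof}
View the coloring as a coloring of $E(G)$. Each color appears at most twice at a vertex $x$, once at $x'$ and once at $x''$. If $y$ is the last vertex of a cycle of $G$, then the two edges of the cycle at $y$ are both attached to $y'$, and so have different colors. Hence every color class is a linear forest.
\end{proof}

The second lemma is the fan argument from the textbook proof of Vizing's theorem (see~\cite{Vizing} or~\cite[Chapter~17]{BM}). We include its proof.

\begin{lemma}[Vizing]\label{lem:fan}
Let $uw$ be an edge of a graph $H$. Suppose that $u$ has degree at most $t$ and that every neighbor of $u$ has degree less than $t$. If $H-uw$ has a proper $t$-edge-coloring, then so does $H$.
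\end{lemma}

\begin{proof}
Fix a proper $t$-edge-coloring of $H-uw$. Choose a color $\alpha$ missing at $u$, and a color $m(x)$ missing at $x$ for each neighbor $x$ of $u$. Take a maximal sequence $x_0=w,x_1,\dots,x_s$ of distinct neighbors of $u$ such that $ux_{h+1}$ has color $m(x_h)$ for $0\le h<s$. Put $\beta=m(x_s)$. If $\beta$ is missing at $u$, give $ux_h$ the color $m(x_h)$ for all $h\le s$, and we are done. Otherwise, by maximality, $\beta$ is the color of $ux_{j+1}$ for some $0\le j<s$, and so $m(x_j)=\beta$.

The spanning subgraph formed by the colors $\alpha$ and $\beta$ consists of paths and cycles, and each of $u,x_j,x_s$ has degree at most one in it. So the component $K$ containing $u$ cannot contain both $x_j$ and $x_s$. Let $i=j$ if $x_j\notin K$, and $i=s$ otherwise. Interchange $\alpha$ and $\beta$ on the component containing $x_i$.

No edge at $u$ has changed color, and $\alpha$ is now missing at both $u$ and $x_i$. For $h<i$, the color $m(x_h)$ is still missing at $x_h$: if $h\ne j$ then $m(x_h)\notin\{\alpha,\beta\}$, and if $h=j$ then $x_h\in K$. Giving $ux_h$ the color $m(x_h)$ for all $h<i$, and $ux_i$ the color $\alpha$, yields a proper $t$-edge-coloring of $H$.
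\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If $\D(G)\ge 2k+1$, then $t=\ceil{\D(G)/2}$ satisfies $t>k$ and $\D(G)\le 2t$. By Lemma~\ref{lem:split}, Theorem~\ref{thm:main} is therefore a consequence of the following statement.

\begin{customthm}{\ref*{thm:main}*}\label{thm:tech}
Let $G$ be a graph with a $k$-degenerate ordering, and let $t>k$ be an integer with $\D(G)\le 2t$. Then some splitting of $G$ has a proper $t$-edge-coloring.
\end{customthm}

\begin{proof}
We use induction on $|E(G)|$, keeping $k$, $t$ and the ordering fixed. There is nothing to prove if $G$ has no edges. Otherwise let $v$ be the last vertex with $N_R(v)\ne\emptyset$, and let $w\in N_R(v)$. No vertex of $N_R(v)$ has a later neighbor, so
\begin{equation}\label{eq:small}
d_G(y)\le k<t\qquad\text{for all } y\in N_R(v).
\end{equation}
By induction, some splitting $H$ of $G-vw$ has a proper $t$-edge-coloring.

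We may assume that $d_H(v'')<t$. Indeed, suppose that all $t$ colors appear at $v''$. Since $d_H(v')+d_H(v'')\le 2t-1$, some color is missing at $v'$. Replace the edge $v''y'$ of that color by an edge $v'y'$ of the same color. The result is again a properly colored splitting of $G-vw$, and $v''$ now has degree $t-1$.

The graph $H+v''w'$ is a splitting of $G$ in which $v''$ has degree at most $t$. Every neighbor of $v''$ has the form $y'$ with $y\in N_R(v)$, and so has degree less than $t$ by~\eqref{eq:small}. By Lemma~\ref{lem:fan}, applied to the edge $v''w'$ with $u=v''$, this splitting has a proper $t$-edge-coloring.
\end{proof}

\section{Remark}

If $\D(G)\ge 2k$, we may take $t=\ceil{(\D(G)+1)/2}$ in Theorem~\ref{thm:tech}. With Lemma~\ref{lem:split}, this lowers the threshold $3k-1$ of~\cite{CHY2} for the LAC.

\begin{thm}
Every $k$-degenerate graph $G$ with $\D(G)\ge 2k$ has $\la{G}\le\ceil{(\D(G)+1)/2}$.
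\end{thm}

Theorem~\ref{thm:main} leaves only the case $\D(G)=2k$ of the threshold suggested in~\cite{CHY}; for $k=2$ this case is also conjectured in~\cite{BBFP}. We do not settle it, and Theorem~\ref{thm:tech} does not extend to $t=k$. To see this, take $K_{1,1,3}$ with its two vertices of degree four first, which is a $2$-degenerate ordering. In a proper $2$-edge-coloring of a splitting, each color class would have degrees $2,2,1,1,1$ in the original graph. This is impossible, since their sum is odd.

\begin{thebibliography}{99}

\bibitem{AEH80}
J.~Akiyama, G.~Exoo and F.~Harary, Covering and packing in graphs III: Cyclic and acyclic invariants, {\em Math. Slovaca} 30 (1980), 405--417.

\bibitem{AEH81}
J.~Akiyama, G.~Exoo and F.~Harary, Covering and packing in graphs IV: Linear arboricity, {\em Networks} 11 (1981), 69--72.

\bibitem{Alon}
N.~Alon, The linear arboricity of graphs, {\em Israel J. Math.} 62 (1988), 311--325.

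\bibitem{BBFP}
M.~Basavaraju, A.~Bishnu, M.~Francis and D.~Pattanayak, The linear arboricity conjecture for graphs of low degeneracy, arXiv:2007.06066.

\bibitem{BM}
J.~A.~Bondy and U.~S.~R.~Murty, {\em Graph Theory}, Graduate Texts in Mathematics 244, Springer, 2008.

\bibitem{CHY}
G.~Chen, Y.~Hao and G.~Yu, Linear arboricity of degenerate graphs, arXiv:2207.07169.

\bibitem{CHY2}
G.~Chen, Y.~Hao and G.~Yu, A decomposition method on solving the linear arboricity conjecture, manuscript, 2023.

\bibitem{EP}
H.~Enomoto and B.~P\'eroche, The linear arboricity of some regular graphs, {\em J. Graph Theory} 8 (1984), 309--324.

\bibitem{Guldan}
F.~Guldan, The linear arboricity of 10-regular graphs, {\em Math. Slovaca} 36 (1986), 225--228.

\bibitem{HK}
S.~L.~Hakimi and O.~Kariv, A generalization of edge-coloring in graphs, {\em J. Graph Theory} 10 (1986), 139--154.

\bibitem{Vizing}
V.~G.~Vizing, On an estimate of the chromatic class of a $p$-graph, {\em Diskret. Analiz} 3 (1964), 25--30.

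\bibitem{Wd}
R.~Wdowinski, Orientation-based edge-colorings and linear arboricity of multigraphs, arXiv:2108.11816.

\bibitem{Wu}
J.-L.~Wu, On the linear arboricity of planar graphs, {\em J. Graph Theory} 31 (1999), 129--134.

\bibitem{WuWu}
J.-L.~Wu and Y.-W.~Wu, The linear arboricity of planar graphs of maximum degree seven is four, {\em J. Graph Theory} 58 (2008), 210--220.

\end{thebibliography}

\end{document}
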